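\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\sM}{\mathsf M}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inv}{\mathrm{Inv}}
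\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brin}{\mathrm{Br}^{\mathrm{in}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Repu}{\mathbf{Rep}^{\mathrm{un}}}

\begin{document}

\title{The Drinfeld Center of an Infinite Non-Degenerate Braided Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite non-degenerate braided tensor category $\cC$ has Drinfeld center $\cC\boxtimes\cC^\rev$. We find what replaces this statement when $\cC$ is not finite. Without assuming semisimplicity, we show that the center is graded by an abelian group, built from the gradings of $\cC$ and a subgroup of its Brauer group, and we classify its simple objects in terms of modules over Azumaya algebras. For a semisimple category with non-degenerate $S$-matrix we describe the whole center. In particular, the center is semisimple exactly when the universal grading group has no nonzero additive character. We then show that the Brauer group contributes nothing when the fusion rules are those of a simply connected semisimple group, of $GL_\infty$, or of $O_\infty$. This computes the centers of the semisimple HOMFLY-PT and Kauffman skein categories, by an argument that also covers quantum groups at generic $q$.
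\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Drinfeld center $\cZ(\cC)$ of a tensor category $\cC$ is seldom known explicitly. The main exception is the modular case. For a braided category there is a canonical functor
\[
D:\cC\boxtimes\cC^\rev\to\cZ(\cC),
\]
and M\"uger \cite{Mu} proved that it is an equivalence when $\cC$ is a modular fusion category (see also \cite{DGNO}). Shimizu \cite{Sh} extended this to all finite non-degenerate braided tensor categories. Finiteness is essential: as noted in \cite{BJSS}, the statement already fails for quantum groups at generic $q$.

Alqady \cite{Al} recently measured this failure for the generic Temperley--Lieb category. Using ultraproducts of modular categories, he showed that its center is $\cC\boxtimes\cC^\rev\boxtimes\Rep(\ZZ/2\ZZ)$, and he conjectured a similar formula in other Lie types. Finite-dimensional representations of the doubles of quantum groups had been studied earlier, by Hopf-algebraic methods, in \cite{Ta} and \cite{JL} (see also \cite{BS} and \cite{VY}). Centers of some infinite symmetric categories are computed in \cite{FHL} and \cite{ES}. All of these works treat particular families. The goal of this paper is a theorem that takes the place of those of M\"uger and Shimizu for all non-degenerate braided tensor categories.

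There are two ways to produce half-braidings outside the image of $D$. The first, used in \cite{Al}, is to twist by a tensor automorphism of the identity functor. The second is less visible. An object in the image of $D$ is a product $V\otimes W$ in which one factor passes over everything and the other passes under. One may instead take a relative product $Q\otimes_RP$ over an Azumaya algebra $R$, provided that $R$ carries a compatible half-braiding. We call such an algebra \emph{inner}, and write $\Brin(\cC)$ for the resulting part of the Brauer group.

Our main theorem (Theorem~\ref{main}) says that these constructions give every simple object of the center. More precisely, let $\cC$ be non-degenerate (Definition~\ref{nondeg}), over an algebraically closed field $\KK$. Then $\cZ(\cC)$ is graded by an abelian group $A$ which fits into an exact sequence
\[
1\to\Inv(\cC)\to\Aut_\otimes(\Id_\cC)\to A\to\Brin(\cC)\to1,
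\]
where $\Inv(\cC)$ is the group of invertible objects. Each $a\in A$ is represented by an inner Azumaya algebra $R$, and the simple objects of degree $a$ are the $Q\otimes_RP$, with $Q$ and $P$ simple right and left $R$-modules. The key step is a version of Burnside's density theorem, which shows that $X\otimes X^*$ lies in the image of $D$ for every simple $X\in\cZ(\cC)$. The sequence has the same shape as the one found by Davydov and Nikshych \cite{DN} for the braided Picard group of a finite category, and we were guided by this analogy.

When $\cC$ is semisimple and spherical, it suffices to assume that its $S$-matrix is non-degenerate. In this case we determine the whole center (Theorem~\ref{ss}). It is the product of a semisimple category, described by the main theorem, and the category of unipotent representations of the universal grading group $\Gamma$. Thus $\cZ(\cC)$ is semisimple if and only if $\Hom(\Gamma,\KK)=0$.

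The group $\Brin(\cC)$ can be nontrivial, for instance for the even part of the Temperley--Lieb category. We give a method for proving that it vanishes which uses only the fusion rules. As a result (Theorem~\ref{fusion}), the canonical functor
\[
\cC\boxtimes\cC^\rev\boxtimes\Rep(\Gamma)\to\cZ(\cC)
\]
is an equivalence for every semisimple non-degenerate $\cC$ with the fusion rules of a simply connected semisimple group, of $GL_\infty$, or of $O_\infty$. The last two cases compute the centers of the semisimple HOMFLY-PT and Kauffman skein categories, which we have not found in the literature. The first case contains the main theorem of \cite{Al} and the formula conjectured there. We regard this case as an illustration of the method, since for quantum groups the simple objects are also accessible by the Hopf-algebraic methods cited above.

Section~\ref{s:prelim} fixes notation and introduces inner algebras. The density theorem is proved in Section~\ref{s:mon} and the main theorem in Section~\ref{s:center}. Section~\ref{s:ss} treats semisimple categories, and Section~\ref{s:fusion} treats quantum groups and skein categories. In Section~\ref{s:end} we give an example with $\Brin(\cC)\ne1$ and say which cases remain open.

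\section{Preliminaries on Tensor Categories}\label{s:prelim}

The field $\KK$ is algebraically closed, of any characteristic. As in \cite{EGNO}, a tensor category is a locally finite abelian rigid monoidal category with $\End(\one)=\KK$, and tensor subcategories are closed under subquotients. Our categories are essentially small and strict. All algebras and modules are objects of the category in question, so they have finite length. We write $\cC_R$ and ${}_R\cC$ for the categories of right and left modules over an algebra $R$.

\subsection*{Matrix Algebras}
For $X\neq0$, the object $X\otimes X^*$ is an algebra acting on $X$. Morphisms $W\to X\otimes X^*$ correspond to morphisms $W\otimes X\to X$. This algebra is Morita equivalent to $\one$: the functors $W\mapsto X\otimes W$ and $W\mapsto W\otimes X^*$ are equivalences onto its left and right modules. Hence it has no nontrivial two-sided ideals, and it has no nontrivial left ideals if $X$ is simple.

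\subsection*{Deligne's Tensor Product}
A locally finite abelian category $\mathcal N$ is the category of finite-dimensional comodules over a coalgebra \cite[Section 1.9]{EGNO}. We fix such a description and denote the forgetful functor to vector spaces by $\psi$. Then $\mathcal M\boxtimes\mathcal N$ is the category of comodules in $\mathcal M$. The functor $\Id\boxtimes\psi$ is exact and faithful, and sends $M\boxtimes N$ to $M\otimes_\KK\psi(N)$.

It follows that, for simple $M$, every subobject of $M\boxtimes N$ has the form $M\boxtimes N'$ with $N'\subset N$. The simple objects of $\mathcal M\boxtimes\mathcal N$ are the products of simple objects. For algebras $R$ and $R'$ in two tensor categories, the category of $R\boxtimes R'$-modules is the Deligne product of the two categories of modules.

\subsection*{Drinfeld Center}
From now on $\cC$ is a tensor category with a braiding $\sigma$, and $\cZ=\cZ(\cC)$. An object of $\cZ$ is a pair $X=(V,\varphi)$, where $\varphi_Y:V\otimes Y\to Y\otimes V$ is a half-braiding. We write $F:\cZ\to\cC$ for the forgetful functor and $\Sigma$ for the braiding of $\cZ$, so that $\Sigma_{X,X'}=\varphi_{F(X')}$. For $V\in\cC$, put
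\[
V^+=(V,\sigma_{V,-}),\qquad V^-=(V,\sigma_{-,V}^{-1}).
\]
These objects form tensor subcategories $\cC^+$ and $\cC^-$ which centralize one another, and $D(V\boxtimes W)=V^+\otimes W^-$. The functors $D$ and $t=F\circ D$ are exact and faithful. The half-braidings on $\one$ are the elements $\xi\in\Aut_\otimes(\Id_\cC)$, and we write $\one_\xi=(\one,\xi)$.

\begin{definition}\label{nondeg}
We call $\cC$ \emph{non-degenerate} if, for every $N\in\cC\boxtimes\cC^\rev$, each subobject of $D(N)$ is of the form $D(N')$ for a subobject $N'\subset N$.
\end{definition}

Applying this to graphs of morphisms shows that $D$ is full. So $D$ identifies $\cC\boxtimes\cC^\rev$ with a tensor subcategory of $\cZ$, which we denote by $\cB$.

\begin{remark}
This condition follows from the non-degeneracy of Lyubashenko's pairing on the coend $L=\int^YY^*\otimes Y$ \cite{Ly}. Indeed, $D$ is the functor from $L$-comodules to $L$-modules induced by the pairing. If the pairing has no radical, then every submodule of a comodule is a subcomodule. For finite categories the condition is equivalent to the triviality of the M\"uger center \cite{Sh}. We will not use these facts. Proposition~\ref{smatrix} derives the condition from non-degeneracy of the $S$-matrix.
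\end{remark}

\subsection*{Azumaya Algebras}
We recall some facts from \cite[Sections 2--3]{VZ}. In a braided category, algebras can be tensored, each algebra $R$ has an opposite $\overline R$, and the tensor product of the matrix algebras of $X$ and $X'$ is the matrix algebra of $X\otimes X'$.

Let $R\neq0$ be an algebra in $\cC$ with multiplication $m$. The two morphisms $m(m\otimes1)(1\otimes\sigma_{R,R}^{\pm1}):R^{\otimes3}\to R$ correspond to morphisms
\[
\kappa^\pm:R\otimes R\to R\otimes R^*.
\]
The algebra $R$ is \emph{Azumaya} if both are isomorphisms. Algebras $R$ and $R_1$ are Morita equivalent if $\cC_R\simeq\cC_{R_1}$ as left $\cC$-module categories. The Morita classes of Azumaya algebras form the \emph{Brauer group} $\Br(\cC)$ under $\otimes$.

Let $\alpha^+(Y)$ and $\alpha^-(Y)$ be the free left module $R\otimes Y$, made into a bimodule using $\sigma_{Y,R}$ and $\sigma_{R,Y}^{-1}$ respectively. The map $\kappa^\pm$ is a homomorphism out of an algebra whose modules are the $R$-bimodules, and $\alpha^\mp$ is restriction along it. So $\kappa^\pm$ is an isomorphism if and only if the functor $\alpha^\mp$ from $\cC$ to $R$-bimodules is an equivalence.

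\begin{definition}
An \emph{inner algebra} is a nonzero algebra $R$ in $\cC$ with a half-braiding $\varphi$ such that, writing $X_R=(R,\varphi)$, the multiplication defines morphisms
\[
R^+\otimes X_R\to X_R\qquad\text{and}\qquad X_R\otimes R^-\to X_R
\]
in $\cZ$. We write $\Brin(\cC)\subset\Br(\cC)$ for the set of classes of inner Azumaya algebras.
\end{definition}

For example, $V\otimes V^*$ is inner with $X_R=V^+\otimes(V^*)^-$, and $\one$ is inner with $X_R=\one_\xi$ for any $\xi$. For any inner algebra, the bimodule $X_R$ gives a homomorphism of algebras in $\cZ$,
\[
\kappa:R^+\otimes\overline{R^-}\to X_R\otimes X_R^*,\qquad F(\kappa)=\kappa^-.
\]

\begin{lemma}\label{innerAz}
An inner algebra is Azumaya if and only if $\kappa$ is an isomorphism.
\end{lemma}

\begin{proof}
The two conditions in the definition say that $\sigma_{R,Y}^{-1}\varphi_Y:\alpha^+(Y)\to\alpha^-(Y)$ is a map of left modules and a map of right modules. Hence $\alpha^+\cong\alpha^-$, so $\kappa^+$ is an isomorphism if and only if $\kappa^-$ is.
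\end{proof}

Given an inner algebra $R$ and modules $Q\in\cC_R$ and $P\in{}_R\cC$, we define
\[
Q\odot_RP=Q^+\otimes_{R^+}X_R\otimes_{R^-}P^-\in\cZ.
\]
Its underlying object is $Q\otimes_RP$.

\section{Monodromy Algebras}\label{s:mon}

\subsection*{Definition and First Properties}
For $X=(V,\varphi)\in\cZ$ and $Y\in\cC$, consider the automorphisms $\mu^\pm_{Y,X}=\Sigma_{X,Y^\pm}\Sigma_{Y^\pm,X}$ of $Y^\pm\otimes X$. Explicitly, $\mu^+_{Y,X}=\varphi_Y\sigma_{Y,V}$ and $\mu^-_{Y,X}=\varphi_Y\sigma_{V,Y}^{-1}$. Therefore, as morphisms of $\cC$,
\begin{equation}\label{ratio}
(\mu^-_{Y,X})^{-1}\mu^+_{Y,X}=\sigma_{V,Y}\sigma_{Y,V}=\mu^+_{Y,V^+}.
\end{equation}
Since $\cC^+$ and $\cC^-$ centralize one another, for $W\in\cC$ we have
\begin{align}
\mu^+_{Y,X\otimes W^-}&=\mu^+_{Y,X}\otimes1_W,\label{right}\\
\mu^+_{Y,W^-\otimes X}&=(\sigma_{Y,W}^{-1}\otimes1)(1_W\otimes\mu^+_{Y,X})(\sigma_{Y,W}\otimes1).\label{left}
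\end{align}
The morphisms
\[
a^\pm_{Y,X}=(\ev_Y\otimes1)(1\otimes\mu^\pm_{Y,X}):(Y^*\otimes Y)^\pm\otimes X\to X
\]
are natural in $X$. They correspond to morphisms $(Y^*\otimes Y)^\pm\to X\otimes X^*$ in $\cZ$, which we call the \emph{coefficient maps}.

\begin{definition}
The \emph{monodromy algebra} $\sM^\pm(X)$ is the subalgebra of $X\otimes X^*$ generated by the images of the coefficient maps with sign $\pm$, for all $Y\in\cC$.
\end{definition}

As $X\otimes X^*$ has finite length, $\sM^\pm(X)$ is an object of $\cC^\pm$.

\begin{lemma}\label{stable}
Let $W\in\cC$, and let $N\subset V\otimes W$ be a subobject in $\cC$. For either sign, the following are equivalent:
\begin{enumerate}
\item $N$ is stable under the action of $\sM^\pm(X)$ on the first factor;
\item $Y\otimes N$ is stable under $\mu^\pm_{Y,X}\otimes1_W$ for all $Y$.
\end{enumerate}
For the sign $+$, they hold if and only if $N$ is a subobject of $X\otimes W^-$ in $\cZ$.
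\end{lemma}

\begin{proof}
Let $N'=(V\otimes W)/N$. Under the adjunction
\[
\Hom(Y\otimes N,Y\otimes N')\cong\Hom(Y^*\otimes Y\otimes N,N'),
\]
the map induced by $\mu^\pm_{Y,X}\otimes1$ corresponds to the map induced by $a^\pm_{Y,X}\otimes1$. This proves the first claim.

By \eqref{right}, $\mu^+_{Y,X}\otimes1$ is the isomorphism $\sigma_{Y,V\otimes W}$ followed by the half-braiding of $X\otimes W^-$. The former maps $Y\otimes N$ onto $N\otimes Y$. So (2) says that the half-braiding maps $N\otimes Y$ into $Y\otimes N$, and hence onto it, since the lengths agree.
\end{proof}

\begin{lemma}\label{commute}
The subalgebras $\sM^+(X)$ and $\sM^-(X)$ commute, that is, $m\Sigma=m$ on $\sM^+(X)\otimes\sM^-(X)$.
\end{lemma}

\begin{proof}
Write $\sM^-(X)=W^-$, and let $f:W^-\otimes X\to X$ be its action. By naturality and \eqref{left},
\[
a^+_{Y,X}(1\otimes f)=f\,a^+_{Y,W^-\otimes X}=f\,(1_W\otimes a^+_{Y,X})(\sigma_{Y^*\otimes Y,W}\otimes1).
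\]
Thus the images of the coefficient maps of sign $+$ commute with $W^-$. This property passes to sums, and to products by the hexagon axiom.
\end{proof}

Consequently $\sM(X):=\sM^+(X)\sM^-(X)$ is a subalgebra of $X\otimes X^*$.

\subsection*{A Density Theorem}
For the rest of this section and in Section~\ref{s:center}, we assume that $\cC$ is non-degenerate. Then $\sM(X)\in\cB$, since it is a quotient of $\sM^+(X)\otimes\sM^-(X)$.

\begin{proposition}\label{density}
There is a subobject $N\subset V\boxtimes V^*$ such that $t(N)=F(\sM(X))$, and such that $(\Id\boxtimes\psi)(N)$ is a subobject of $X\otimes_\KK\psi(V^*)$ in $\cZ$.
\end{proposition}

\begin{proof}
Let $S=F(\sM(X))\subset V\otimes V^*$. Left multiplication in $V\otimes V^*$ is the action on the first factor. So, by Lemma~\ref{stable}, $Y\otimes S$ is stable under both automorphisms $\mu^\pm_{Y,X}\otimes1$. Having finite length, it is also stable under their inverses. By \eqref{ratio}, it is therefore stable under $\mu^+_{Y,V^+}\otimes1$.

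Now Lemma~\ref{stable}, applied to $V^+$, shows that $S$ is a subobject of $V^+\otimes(V^*)^-=D(V\boxtimes V^*)$. By non-degeneracy, $S=t(N)$ for some $N\subset V\boxtimes V^*$.

The object $t((Y\boxtimes\one)\otimes N)=Y\otimes S$ is stable under $t(\mu^+_{Y,X}\boxtimes1)$. As $t$ is exact and faithful, $(Y\boxtimes\one)\otimes N$ is stable under $\mu^+_{Y,X}\boxtimes1$. Apply $\Id\boxtimes\psi$ and use Lemma~\ref{stable} with $W=\one\otimes_\KK\psi(V^*)$.
\end{proof}

\begin{corollary}\label{burnside}
If $X\in\cZ$ is simple, then $\sM(X)=X\otimes X^*$. In particular, $X\otimes X^*\in\cB$.
\end{corollary}

\begin{proof}
Since $X$ is simple, $(\Id\boxtimes\psi)(N)=X\otimes_\KK E_0$ for a subspace $E_0\subset\psi(V^*)$. This subspace is a subcomodule, so $N=V\boxtimes W$ with $W\subset V^*$. The subalgebra $t(N)=V\otimes W$ contains the unit, so the composite $\one\to V\otimes V^*\to V\otimes(V^*/W)$ is zero. By adjunction this composite corresponds to the quotient map $V^*\to V^*/W$. Hence $W=V^*$.
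\end{proof}

\begin{corollary}\label{ext}
Let $0\to X_1\to X\to X_0\to0$ be a non-split extension in $\cZ$ of two non-isomorphic simple objects. Then $X\otimes X_0^*\in\cB$.
\end{corollary}

\begin{proof}
Let $V_0=F(X_0)$, and regard $X_0^*$ as a subobject of $X^*$. The projection $X\to X_0$ intertwines the maps $a^\pm$. So the image of $\sM(X)$ in $X_0\otimes X^*$ is $\sM(X_0)$, which is $X_0\otimes X_0^*$ by Corollary~\ref{burnside}. Hence the image of $N$ in $V_0\boxtimes V^*$ is $V_0\boxtimes V_0^*$.

Put $E=\psi(V^*)$, $E_0=\psi(V_0^*)$ and $N'=(\Id\boxtimes\psi)(N)$. Then $N'$ is a subobject of $X\otimes_\KK E$ in $\cZ$, and its image in $X_0\otimes_\KK E$ is $X_0\otimes_\KK E_0$. Its image in $X\otimes_\KK(E/E_0)$ therefore lies in $X_1\otimes_\KK(E/E_0)$, which has no composition factor $X_0$. Counting the multiplicity of $X_0$, we see that $N'\cap(X\otimes_\KK E_0)$ surjects onto $X_0\otimes_\KK E_0$.

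The extension is non-split, so $X_1\otimes_\KK E_0$ is the radical of $X\otimes_\KK E_0$. It follows that $N'\supset X\otimes_\KK E_0$. Thus $X\otimes X_0^*$ is a subobject of $\sM(X)\in\cB$.
\end{proof}

\section{The Center of a Non-Degenerate Category}\label{s:center}

\subsection*{The Grading}
For nonzero $X,X'\in\cZ$, write $X\sim X'$ if $X\otimes X'^*\in\cB$. This relation is symmetric, because $\cB$ is closed under duals and $X'^{**}\cong X'$ in a braided category. It is transitive, because $X\otimes X''^*$ is a quotient of $X\otimes X'^*\otimes X'\otimes X''^*$. So it is an equivalence relation on the objects satisfying $X\sim X$, which we call \emph{homogeneous}.

Using the braiding, we see that $\sim$ is compatible with tensor products and duals. Hence the equivalence classes form an abelian group $A$. We call the class of $X$ its \emph{degree}. Let $\cZ_a$ be the full subcategory consisting of $0$ and the homogeneous objects of degree $a$. It is closed under direct sums and subquotients, and $\cZ_0=\cB$. Therefore
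\[
\cZ^\circ:=\bigoplus_{a\in A}\cZ_a
\]
is a tensor subcategory of $\cZ$, faithfully graded by $A$.

\begin{proposition}\label{graded}
The category $\cZ^\circ$ contains every simple object of $\cZ$, and every extension of two non-isomorphic simple objects. Moreover, $\cZ=\bigoplus_{a\in A}\widehat\cZ_a$ is faithfully graded by $A$, where $\widehat\cZ_a$ consists of the objects whose composition factors all lie in $\cZ_a$.
\end{proposition}

\begin{proof}
The first statement follows from Corollaries~\ref{burnside} and~\ref{ext}. By the latter, a non-split extension of two non-isomorphic simple objects is homogeneous. So there are no non-split extensions between simple objects of different degrees, and the decomposition follows. It is a grading because $\otimes$ is exact.
\end{proof}

Let $0\ne X\in\cZ_a$ and $T=X\otimes X^*$. The equivalence $\cZ\to\cZ_T$ given by $X'\mapsto X'\otimes X^*$ has inverse $-\otimes_TX$. By the definition of $\cZ_a$, it restricts to an equivalence of left $\cB$-module categories
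\begin{equation}\label{component}
\cZ_a\simeq\cB_T.
\end{equation}

\subsection*{Simple Objects and Azumaya Algebras}

\begin{proposition}\label{azumaya}
Let $X\in\cZ$ be simple. Then $R=F(\sM^+(X))$ has the structure of an inner Azumaya algebra, with $X_R\sim X$.
\end{proposition}

\begin{proof}
Let $V=F(X)$ and $T=X\otimes X^*$. Write $\sM^-(X)=R'^-$. By Corollary~\ref{burnside}, multiplication is a surjection $R\boxtimes R'\to T$ in $\cB$.

First we show that $R$ is simple as a left module over itself. Let $J\subset R$ be a minimal nonzero left ideal. By Lemma~\ref{commute}, the image of $J\boxtimes R'$ is a left ideal of $T$. It is nonzero, so it is all of $T$. Applying $\Id\boxtimes\psi$, we find that the $R$-module $(\Id\boxtimes\psi)(T)$ is a direct sum of copies of $J$. It contains $R$ as a submodule, so $R$ is also a direct sum of copies of $J$. But
\[
\End_R(R)=\Hom_\cC(\one,R)\subset\Hom_\cZ(\one,T)=\KK,
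\]
so $R=J$.

Next we construct the inner structure. The subobject $R\subset V\otimes V^*$ is stable under left multiplication by $\sM^+(X)$. By Lemma~\ref{stable}, it defines a subobject $X_R\subset X\otimes(V^*)^-$ in $\cZ$. In particular, $X_R\sim X$. Left and right multiplication on $X_R$ are restrictions of the morphisms
\[
R^+\otimes X\otimes(V^*)^-\to X\otimes(V^*)^-,\qquad X\otimes(V^*\otimes R)^-\to X\otimes(V^*)^-
\]
of $\cZ$, given by the actions of $R$ on $V$ and on $V^*$. So $R$ is inner.

By \eqref{right}, the map $a^+_{Y,X_R}$ is left multiplication by the corresponding coefficient map of $X$. Hence $\sM^+(X_R)$ is the image of left multiplication by $R^+$. By Lemma~\ref{stable}, the subobjects of $X_R$ are the left ideals of $R$. Thus $X_R$ is simple.

Now write $\sM^-(X_R)=W^-$. Its action has the form $g\circ\Sigma_{W^-,X_R}$ for a morphism $g:X_R\otimes W^-\to X_R$ in $\cZ$. By \eqref{right} and naturality, $g$ commutes with the maps $a^+$, so it is a map of left $R$-modules $R\otimes W\to R$. Such a map is right multiplication by a morphism $W\to R$. So $\sM^-(X_R)$ lies in the image of $\kappa$. Corollary~\ref{burnside}, applied to $X_R$, now shows that $\kappa$ is surjective.

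The kernel of $\kappa$ is a subobject of $R\boxtimes\overline R$ in ${}_R\cC\boxtimes\cC$. As $R$ is a simple module, the kernel is $R\boxtimes W_0$ for some $W_0\subset R$. Then right multiplication by $W_0$ is zero, so $W_0=0$. By Lemma~\ref{innerAz}, $R$ is Azumaya.
\end{proof}

\begin{lemma}\label{morita}
Let $0\neq X\in\cZ_a$, and suppose that $X\otimes X^*\cong R\boxtimes R'$ as algebras in $\cB$. Then the Morita class of $R$ depends only on $a$.
\end{lemma}

\begin{proof}
Fix a simple object $X_0\in\cZ_a$. Let $\mathcal M\subset\cZ_a$ be the smallest full subcategory that contains $X_0$ and is closed under direct sums, subquotients and the action of $\cC^+$. It is defined without reference to $X$, so it suffices to prove that $\mathcal M\simeq\cC_R$ as $\cC$-module categories.

By \eqref{component}, $\cZ_a\simeq\cC_R\boxtimes(\cC^\rev)_{R'}$, and $X_0$ corresponds to $Q\boxtimes P$ with $Q$ and $P$ simple. The subcategory $\cC_R\boxtimes P\simeq\cC_R$ is closed under the three operations, so it contains $\mathcal M$.

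For the converse, note that $R$ has no nontrivial two-sided ideals, since $X\otimes X^*$ has none. The action on $Q$ gives a map of right modules $R\to{}^*Q\otimes Q$, where ${}^*Q$ is the right dual. Its kernel is the annihilator of $Q$, so it is injective. Every $R$-module is a quotient of some $Y\otimes R$, and hence a subquotient of $Y\otimes{}^*Q\otimes Q$.
\end{proof}

\begin{lemma}\label{trivial}
Let $X\in\cZ$ be simple, and suppose that $\Hom_\cZ(Y^+\otimes X,X)\cong\Hom_\cC(Y,\one)$, naturally in $Y$. Then $X\sim\one_\xi$ for some $\xi$.
\end{lemma}

\begin{proof}
The largest subobject of $X\otimes X^*$ lying in $\cC^+$ represents the functor $Y\mapsto\Hom_\cZ(Y^+\otimes X,X)$. So it is $\one$, and $\sM^+(X)=\one$. The object $X_R$ of Proposition~\ref{azumaya} then has underlying object $\one$.
\end{proof}

\subsection*{The Main Theorem}

\begin{theorem}\label{main}
Let $\cC$ be a non-degenerate braided tensor category.
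\begin{enumerate}
\item The center $\cZ(\cC)$ is faithfully graded by the abelian group $A$. Its tensor subcategory $\cZ^\circ=\bigoplus_a\cZ_a$ has neutral component $\cC\boxtimes\cC^\rev$. It contains all simple objects, and all extensions of two non-isomorphic simple objects.
\item Every $a\in A$ is the degree of $X_R$ for some inner Azumaya algebra $R$. For any such $R$ there is an equivalence
\[
\cC_R\boxtimes{}_R\cC\xrightarrow{\ \sim\ }\cZ_a,\qquad Q\boxtimes P\mapsto Q\odot_RP.
\]
Thus, if one $R$ is chosen for each $a$, the objects $Q\odot_RP$ with $Q$ and $P$ simple list each simple object of $\cZ(\cC)$ exactly once.
\item The set $\Brin(\cC)$ is an abelian subgroup of $\Br(\cC)$, and there is an exact sequence
\[
1\to\Inv(\cC)\to\Aut_\otimes(\Id_\cC)\to A\xrightarrow{\ \beta\ }\Brin(\cC)\to1.
\]
The first map sends $g$ to the half-braiding of $g^+\otimes(g^{-1})^-$, the second sends $\xi$ to $\deg\one_\xi$, and $\beta(\deg X_R)=[R]$.
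\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{graded}.

For (2), the existence of $R$ follows from Proposition~\ref{azumaya}. For any inner Azumaya algebra $R$, the map $\kappa$ identifies $T=X_R\otimes X_R^*$ with $R\boxtimes\overline R$. In particular, $X_R$ is homogeneous. Right $\overline R$-modules are left $R$-modules, so \eqref{component} gives $\cZ_a\simeq\cC_R\boxtimes{}_R\cC$. The object corresponding to $Q\boxtimes P$ is $(Q^+\otimes P^-)\otimes_TX_R$, and the braiding $\Sigma_{P^-,X_R}$ identifies it with $Q\odot_RP$.

We turn to (3). By Lemma~\ref{morita}, the rule $\beta(\deg X_R)=[R]$ is a well-defined surjection $A\to\Brin(\cC)$. For two inner Azumaya algebras $R$ and $R_1$, the matrix algebra of $X_R\otimes X_{R_1}$ is $(R\otimes R_1)\boxtimes(\overline R\otimes\overline{R_1})$. So $\beta$ is a homomorphism, again by Lemma~\ref{morita}, and its image is an abelian subgroup.

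Clearly $\beta(\deg\one_\xi)=1$. Conversely, suppose that $\beta(a)=1$. Then $\cZ_a\simeq\cC\boxtimes{}_R\cC$ as $\cC^+$-module categories. For simple $P$, the object corresponding to $\one\boxtimes P$ satisfies the hypothesis of Lemma~\ref{trivial}. So $a=\deg\one_\xi$ for some $\xi$.

Finally, $\deg\one_\xi=0$ if and only if $\one_\xi\cong g^+\otimes h^-$ for simple objects $g$ and $h$. In that case $g\otimes h\cong\one$, so $g$ is invertible and $h\cong g^{-1}$. Since $D$ is fully faithful, $g$ is determined by $\xi$.
\end{proof}

\section{The Semisimple Case}\label{s:ss}

\subsection*{Modularity}
In this section $\cC$ is semisimple, with possibly infinitely many simple objects. Suppose first that $\cC$ is spherical, so that simple objects have nonzero dimension. For simple $Y$ and $V$, put
\[
s^{(n)}_{Y,V}=\Tr\big((\sigma_{V,Y}\sigma_{Y,V})^n\big).
\]
The $S$-matrix is $(s^{(1)}_{Y,V})$, and we call it non-degenerate if its columns are linearly independent.

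\begin{proposition}\label{smatrix}
Suppose that for every simple $V\not\cong\one$ there are $Y$ and $n\ge1$ with $s^{(n)}_{Y,V}\ne\dim Y\dim V$. Then $\cC$ is non-degenerate. In particular, this holds if the $S$-matrix is non-degenerate.
\end{proposition}

\begin{proof}
The partial trace of $(\mu^+_{Y,X})^n$ over $Y$ is an endomorphism of $F(X)$, natural in $X\in\cZ$. It equals $\dim Y$ for $X=\one$. By \eqref{right}, it equals the scalar $s^{(n)}_{Y,V}/\dim V$ for $X=V^+\otimes W^-$ with $V$ and $W$ simple. So if $\one$ is a composition factor of $V^+\otimes W^-$, then $V\cong\one$. Since $W^-$ is simple, also $W\cong\one$.

Now let $X=V^+\otimes W^-$ and $X'=V'^+\otimes W'^-$, where all four objects are simple. Then
\[
X\otimes X'^*\cong(V\otimes V'^*)^+\otimes(W\otimes W'^*)^-.
\]
By the first paragraph, $\one$ is a composition factor of this object exactly once if $(V,W)\cong(V',W')$, and not at all otherwise. On the other hand, each composition factor $X_i$ of $X$ contributes a factor $\one\subset X_i\otimes X_i^*$ to $X\otimes X^*$. Hence $X$ is simple, and $X\not\cong X'$ unless $(V,W)\cong(V',W')$. As $\cC\boxtimes\cC^\rev$ is semisimple, this proves non-degeneracy.
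\end{proof}

\subsection*{The Whole Center}
Let $\Gamma$ be the universal grading group of $\cC$. It is generated by symbols $|Y|$ for simple $Y$, with relations $|Y''|=|Y||Y'|$ whenever $Y''\subset Y\otimes Y'$. It is abelian because $\cC$ is braided.

A half-braiding on $\one\otimes_\KK E$ assigns an automorphism of $E$ to each simple $Y$, subject to these same relations. So the objects of $\cZ$ whose underlying object is a multiple of $\one$ form the category $\Rep(\Gamma)$ of finite-dimensional representations. The iterated extensions of $\one$ in $\cZ$ form its subcategory $\Repu(\Gamma)$ of unipotent representations.

\begin{theorem}\label{ss}
Let $\cC$ be a semisimple non-degenerate braided tensor category. Then $\cZ^\circ$ is semisimple, and the tensor product gives an equivalence of tensor categories
\[
\cZ^\circ\boxtimes\Repu(\Gamma)\xrightarrow{\ \sim\ }\cZ(\cC).
\]
In particular, $\cZ(\cC)$ is semisimple if and only if $\Hom(\Gamma,\KK)=0$. In characteristic zero, this means that $\Gamma$ is a torsion group.
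\end{theorem}

\begin{proof}
For $X\in\cZ_a$, the functor $\Hom(X,-)\cong\Hom(\one,-\otimes X^*)$ is exact on $\cZ_a$, because $\cB$ is semisimple. So $\cZ^\circ$ is semisimple. By Theorem~\ref{main}(1), there are then no non-split extensions between non-isomorphic simple objects of $\cZ$. Hence $\cZ=\bigoplus_X\cZ[X]$, where $X$ runs over the simple objects and $\cZ[X]$ consists of the iterated extensions of $X$.

Let $p$ be the projection onto $\cZ[\one]=\Repu(\Gamma)$. The exact functor $-\otimes X:\cZ[\one]\to\cZ[X]$ has the exact right adjoint $p(-\otimes X^*)$. The object $X\otimes X^*\in\cB$ is semisimple and contains $\one$ once. So the unit of the adjunction is an isomorphism at $\one$, and the counit is an isomorphism at $X$. By induction on length, both are isomorphisms everywhere.

Summing over $X$ gives the equivalence, and the braiding of $\cZ$ makes it monoidal. For the last claims, note that the self-extensions of the trivial representation of $\Gamma$ are classified by $\Hom(\Gamma,\KK)$.
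\end{proof}

\begin{corollary}\label{product}
Suppose in addition that $\Brin(\cC)$ and $\Inv(\cC)$ are trivial. Then the tensor product gives an equivalence of tensor categories
\[
\cC\boxtimes\cC^\rev\boxtimes\Rep(\Gamma)\xrightarrow{\ \sim\ }\cZ(\cC).
\]
It is braided if the braiding of $V\boxtimes W\boxtimes E$ with $V'\boxtimes W'\boxtimes E'$, for simple $V'$ and $W'$, is twisted by the action of $|V'||W'|$ on $E$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(3), $A\cong\Aut_\otimes(\Id_\cC)=\Hom(\Gamma,\KK^\times)$, so $\cZ^\circ=\bigoplus_\xi\cB\otimes\one_\xi$. Since $\Gamma$ is abelian, $\Rep(\Gamma)=\bigoplus_\xi\one_\xi\otimes\Repu(\Gamma)$. Now apply Theorem~\ref{ss}.

For $X\in\cB$ and $E\in\Rep(\Gamma)$, the braiding $\Sigma_{X,E}$ is the flip, and we use it to define the monoidal structure. The braiding $\Sigma_{E,X}$ is the flip composed with the action of the $\Gamma$-degree of $F(X)$. This accounts for the twist.
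\end{proof}

\section{Quantum Groups and Skein Categories}\label{s:fusion}

\subsection*{Azumaya Algebras and the Grothendieck Ring}
Let $\cC$ be semisimple and non-degenerate, with Grothendieck ring $\Lambda$. Duality defines a ring involution $f\mapsto\bar f$ of $\Lambda$. Let $\tau(f)$ be the coefficient of $[\one]$ in $f$. Then the simple objects are orthonormal for the form $\tau(f\bar g)$.

Fix an inner Azumaya algebra $R$. By Theorems~\ref{main} and~\ref{ss}, $\cC_R$ is semisimple. Its Grothendieck group $K$ is a $\Lambda$-module. For $m,n\in\cC_R$, put
\[
h(m,n)=\sum_{Y\text{ simple}}\dim\Hom(Y\otimes n,m)\,[Y].
\]
Choose a simple $P\in{}_R\cC$, and let $X_m=m\odot_RP$. The equivalence of Theorem~\ref{main}(2) is compatible with the action of $\cB$. Hence, in the Grothendieck ring $\Lambda\otimes\Lambda$ of $\cB$,
\begin{equation}\label{hclass}
[X_m\otimes X_n^*]=h(m,n)\otimes e
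\end{equation}
for an element $e\ne0$ depending only on $P$.

So $h$ extends to a form $K\times K\to\Lambda$ which is $\Lambda$-linear in the first variable. By adjunction, $h(n,m)=\overline{h(m,n)}$. The simple modules are orthonormal for $\langle m,n\rangle:=\tau(h(m,n))$.

\begin{lemma}\label{rankone}
Suppose that $\Lambda$ is a unique factorization domain. Then there are an injective $\Lambda$-linear map $\iota:K\to\Lambda$ and a nonzero element $r=\bar r\in\Lambda$ such that
\[
h(m,n)=r\,\iota(m)\overline{\iota(n)}.
\]
\end{lemma}

\begin{proof}
Since $\cZ$ is braided, \eqref{hclass} gives
\[
h(m,n)h(m',n')=h(m,n')h(m',n).
\]
Fix a simple module $m_0$, and put $j(m)=h(m,m_0)$. Then $j(m)\overline{j(n)}=h(m,n)h(m_0,m_0)$. The form $\langle\,,\rangle$ is positive definite, so $h(m_0,m_0)\ne0$ and $j$ is injective.

Let $d$ be a greatest common divisor of $j(K)$. Put $\iota=j/d$ and $r=d\bar d/h(m_0,m_0)$. The formula then holds in the field of fractions. For every prime of $\Lambda$, some product $\iota(m)\overline{\iota(n)}$ is not divisible by it. Since $h$ takes values in $\Lambda$, it follows that $r\in\Lambda$.
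\end{proof}

The next lemma converts an estimate into a divisibility statement.

\begin{lemma}\label{bessel}
In the setting of Lemma~\ref{rankone}, let $g\in\Lambda$. Suppose that there is a constant $c$ such that $\tau(f\bar g)^2\le c\,\tau(rf\bar f)$ for all $f\in\iota(K)$. Then $g\in r\,\iota(K)$.
\end{lemma}

\begin{proof}
The functional $\ell(m)=\tau(\iota(m)\bar g)$ on $K$ is integer-valued, and $\ell(m)^2\le c\langle m,m\rangle$. For distinct simple modules $m_1,\dots,m_k$, taking $m=\sum\ell(m_i)m_i$ gives $\sum\ell(m_i)^2\le c$. So $\ell$ vanishes on all but finitely many simple modules, and $\ell=\langle-,n\rangle$ for some $n\in K$.

Put $y=g-r\iota(n)$. Then $\tau(f\bar y)=0$ for all $f$ in the ideal $\iota(K)$. Take $f=yf_0\bar f_0$ with $0\ne f_0\in\iota(K)$. We get $\tau(yf_0\overline{yf_0})=0$, so $yf_0=0$ and $y=0$.
\end{proof}

\subsection*{Three Families of Fusion Rules}
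We consider the following based rings. Each is a polynomial ring over $\ZZ$. In each, $\tau$ is integration against a probability measure $\nu$, and the involution is complex conjugation.

\begin{enumerate}
\item[(a)] The representation ring $\ZZ[\chi_1,\dots,\chi_n]$ of a simply connected compact semisimple group, where the $\chi_i$ are the fundamental characters. By Weyl's integration formula, $\nu$ is a multiple of $|\Delta|^2d\theta$ on the maximal torus, where $\Delta$ is the Weyl denominator. Here $\Gamma$ is the weight lattice modulo the root lattice.
\item[(b)] The fusion ring of $GL_\infty$, that is, of Deligne's category $\Rep(GL_t)$ for $t\notin\ZZ$. It is the tensor square of the ring of symmetric functions, so $\Lambda\otimes\mathbb Q=\mathbb Q[p_1,\bar p_1,p_2,\bar p_2,\dots]$. For each $f$, the number $\tau(f)$ is the integral of $f$ over $U(N)$ for large $N$. By \cite{DS}, the power sums $p_j$ are independent complex Gaussians under $\nu$. Here $\Gamma=\ZZ$.
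\item[(c)] The fusion ring of $O_\infty$, that is, of $\Rep(O_t)$ for $t\notin\ZZ$. It is the ring of symmetric functions, and $\tau(f)$ is the integral of $f$ over $O(N)$ for large $N$. By \cite{DS}, the $p_j$ are independent real Gaussians under $\nu$, of variance $j$ and mean $0$ or $1$. Here $\Gamma=\ZZ/2\ZZ$.
\end{enumerate}

We also need Glaeser's inequality \cite{Gl}. Let $r\ge0$ be a smooth function on $\mathbb R^n$, and put $M(x)=1+r(x)+\sup_{|y-x|\le1}\|\nabla^2r(y)\|$. Then, wherever $r>0$,
\begin{equation}\label{glaeser}
|\nabla r|^2\le4Mr.
\end{equation}
Indeed, for a unit vector $v$ and $|s|\le1$, Taylor's formula gives $0\le r+s\,\partial_vr+Ms^2$, and we may take $s=\pm\sqrt{r/M}$.

\begin{theorem}\label{fusion}
Let $\cC$ be a semisimple non-degenerate braided tensor category with fusion rules as in \textup{(a)}, \textup{(b)} or \textup{(c)}. Then $\Brin(\cC)=1$, and
\[
\cZ(\cC)\simeq\cC\boxtimes\cC^\rev\boxtimes\Rep(\Gamma),
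\]
with the braiding described in Corollary~\ref{product}.
\end{theorem}

\begin{proof}
The only units of $\Lambda$ are $\pm1$, so $\Inv(\cC)$ is trivial. By Corollary~\ref{product}, it suffices to show that $\Brin(\cC)=1$. Let $R$ be an inner Azumaya algebra, and let $\iota$ and $r$ be as in Lemma~\ref{rankone}. We view $r$ as a real-valued function. It is real-analytic and not identically zero, so it is nonzero almost everywhere. In cases (b) and (c), it depends on finitely many coordinates.

First we show that $r\ge0$. Fix $0\ne f_0\in\iota(K)$, and put $\rho=r|f_0|^2$. Since $\iota(K)$ is an ideal and $\langle\,,\rangle$ is positive definite, $\int\rho\,|f|^2d\nu\ge0$ for all $f\in\Lambda\otimes\CC$. The indicator function of $\{\rho<0\}$ is a limit of such $f$ in $L^2(|\rho|\nu)$. In case (a), this follows from the density of characters among Weyl-invariant functions. In cases (b) and (c), it follows from the density of polynomials for a measure with exponential moments. Hence $\rho\ge0$ almost everywhere, and $r\ge0$ by continuity.

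By the Cauchy--Schwarz inequality and Lemma~\ref{bessel}, we conclude that for $g\in\Lambda$,
\begin{equation}\label{divides}
\int\frac{|g|^2}{r}\,d\nu<\infty\quad\Longrightarrow\quad g\in r\,\iota(K).
\end{equation}
We apply this to the partial derivatives of $r$.

In cases (b) and (c), let $g\in\Lambda$ be a nonzero integer multiple of $\partial r/\partial p_j$ or of $\partial r/\partial\bar p_j$. By \eqref{glaeser}, $|g|^2/r$ has at most polynomial growth, so it is integrable.

In case (a), let $g=\partial r/\partial\chi_i$. The Jacobian of $(\chi_1,\dots,\chi_n)$ with respect to the angular coordinates $\theta$ is a nonzero constant times $\Delta$ \cite[Section 8]{St}. By the chain rule and Cramer's rule, $|\Delta g|\le c\,|\nabla_\theta r|$ for a constant $c$. By \eqref{glaeser}, the function $|\Delta|^2|g|^2/r$ is bounded on the torus. So again $\int|g|^2r^{-1}d\nu<\infty$.

Thus, in all cases, $r$ divides each of its partial derivatives in the polynomial ring $\Lambda\otimes\mathbb Q$. So $r$ is a positive integer. Now \eqref{divides} applies to $g=1$, and gives $r\iota(n)=1$ for some $n\in K$. Therefore $r=1$ and $h(n,n)=1$.

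In particular $\langle n,n\rangle=1$, so $n=\pm[Q]$ for a simple module $Q$, and $h(Q,Q)=1$. This says that $Q\odot_RP$ satisfies the hypothesis of Lemma~\ref{trivial}. Hence $\deg X_R=\deg\one_\xi$ for some $\xi$, and $[R]=1$.
\end{proof}

\subsection*{Examples}
Let $\KK=\CC$, and let $q\in\CC^\times$ not be a root of unity. Let $t\in\CC^\times$ satisfy $t\ne\pm q^n$ for all $n\in\ZZ$. We write $\mathbf H(q,t)$ and $\mathbf K(q,t)$ for the Cauchy completions of the framed HOMFLY-PT and Kauffman skein categories, with skein parameter $q-q^{-1}$ and twist $t$. They are semisimple ribbon categories with the fusion rules (b) and (c) respectively. See \cite[Section 1]{Bru} for the first, and \cite{We}, \cite{BB} and \cite{TW} for the second.

\begin{corollary}\label{examples}
The conclusion of Theorem~\ref{fusion} holds for $\mathbf H(q,t)$, for $\mathbf K(q,t)$, and for the category of finite-dimensional type I representations of $U_q(\mathfrak g)$ with $\mathfrak g$ semisimple. In particular,
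\[
\cZ(\mathbf H)\simeq\mathbf H\boxtimes\mathbf H^\rev\boxtimes\Rep(\ZZ),\qquad
\cZ(\mathbf K)\simeq\mathbf K\boxtimes\mathbf K^\rev\boxtimes\Rep(\ZZ/2\ZZ).
\]
The first of these centers is not semisimple, and the second is semisimple.
\end{corollary}

\begin{proof}
We check the hypothesis of Proposition~\ref{smatrix}.

In the skein categories, let $Y$ be a single strand and let $V\not\cong\one$ be simple. Then $V$ is labeled by a bipartition $(\lambda,\mu)$ in $\mathbf H$, and by a partition $\lambda$ in $\mathbf K$. The product $Y\otimes V$ is multiplicity-free. Its summands are obtained by adding a box to $\lambda$, or by removing a box from $\mu$ (in $\mathbf H$) or from $\lambda$ (in $\mathbf K$). There are at least two of them.

If the box has content $c$, the double braiding acts on the summand by $q^{2c}$ when the box is added, and by $t^{-2}q^{-2c}$ when it is removed (see \cite{Bru} and \cite[Section 6]{BB}). These eigenvalues $u_i$ are pairwise distinct, and the dimensions $d_i$ of the summands are nonzero. By the Vandermonde determinant, $s^{(n)}_{Y,V}=\sum d_iu_i^n$ cannot equal $\sum d_i$ for all $n\geq1$.

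For $U_q(\mathfrak g)$, the ratio $s^{(1)}_{Y,V_\lambda}/\dim V_\lambda$ is the value of the character of $Y$ (or of $Y^*$, depending on conventions) at the point $q^{2(\lambda+\rho)}$ of the maximal torus \cite[Section 3.3]{BK}. Here $\rho$ is half the sum of the positive roots. Characters separate Weyl group orbits, and $q$ is not a root of unity. So this ratio equals $\dim Y$ for all $Y$ only if $\lambda+\rho$ is conjugate to $\rho$, that is, only if $\lambda=0$.
\end{proof}

\section{An Exceptional Case and Concluding Remarks}\label{s:end}

\subsection*{A Nontrivial Brauer Class}
Let $\cC$ be the even part of the generic Temperley--Lieb category, with simple objects $T_0,T_2,T_4,\dots$. It has no nontrivial gradings and no nontrivial invertible objects. For $n\ge1$, the double braiding acts on the three summands of $T_2\otimes T_{2n}$ by $q^{4n}$, $q^{-4}$ and $q^{-4n-4}$ (up to replacing $q$ by $q^{-1}$). So $\cC$ is non-degenerate, as in the proof of Corollary~\ref{examples}.

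The algebra $R=T_1\otimes T_1^*$ lies in $\cC$, although $T_1$ does not. It is an inner Azumaya algebra, with $X_R=T_1^+\otimes(T_1^*)^-$. Its category of modules is the odd part of the Temperley--Lieb category, in which no object has internal endomorphism algebra $\one$. Hence $[R]\ne1$, and $D$ is not an equivalence. So gradings alone do not account for the failure of factorizability.

In the notation of Lemma~\ref{rankone}, here $\Lambda=\ZZ[T_2]$ and $r=1+[T_2]$. The proof of Theorem~\ref{fusion} breaks down at the Jacobian identity, which is the step that uses simple connectivity.

\subsection*{Remaining Cases}
When $\cC$ is not semisimple, Theorem~\ref{main} determines the simple objects of the center and the extensions between non-isomorphic ones. It does not determine the self-extensions that leave $\cZ^\circ$. Theorem~\ref{ss} suggests that these are governed by an infinitesimal part of $A$.

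\begin{problem}
Is there a commutative affine group scheme, acting by tensor automorphisms of the identity functor of $\cZ(\cC)$, which acts trivially on exactly the objects of $\cC\boxtimes\cC^\rev$?
\end{problem}

Our results also do not apply to categories with a nontrivial M\"uger center. In particular, they do not settle the questions of \cite{Al} about roots of unity.

\begin{problem}
Extend Theorem~\ref{main} to categories that are non-degenerate relative to their M\"uger center.
\end{problem}

\end{document}
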